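\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}{Condition}

\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ind{{\mathbf 1}}
\def\dist{{\rm dist}}
\def\cY{{\mathcal Y}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\eps{\varepsilon}

\begin{document}

\title{Sparsifying Epidemics on Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many edges of a contact network are needed to reproduce the stochastic SIR epidemic on it. We prove that every undirected weighted network on $n$ vertices has a reweighted subgraph with $O(\eps^{-2}kn\log^4 n)$ edges which preserves the law of every infection time and of the outbreak size at every time. The guarantee holds simultaneously for all sets of at most $k$ initial cases and all recovery rates, up to an error $\eps$ in probability and a factor $1+\eps$ in the transmission rates. The subgraph is found in nearly linear time, and $\Omega(kn)$ edges are necessary.

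We also answer, in the worst case, the question of whether sampling edges by effective resistance achieves this. It does not: it can destroy a large outbreak unless the number of samples is of the order of the number of edges. Finally, we show that preserving the outbreak size from all initial sets can require $n^{1+\Omega(1/\log\log n)}$ edges.
\end{abstract}

\section{Introduction}

Contact and mobility networks are often dense, and the cost of simulating an epidemic on them grows with the number of edges. One would like to replace such a network by a sparse one on which the epidemic behaves in the same way. For linear quantities this is well understood. Bencz\'ur and Karger \cite{BK} showed that all cuts of a weighted graph are approximated by a reweighted subgraph with $O(n\log n)$ edges. Spielman and Srivastava \cite{SS} obtained the same for the Laplacian quadratic form, by sampling edges according to their effective resistance.

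An epidemic is random and nonlinear, so these theorems do not apply to it. Following Swarup, Ravi, Mahmud and Lum \cite{SRML} and Mercier \cite{Mer}, Mercier, Scarpino and Moore \cite{MSM} asked whether effective resistance nevertheless measures the importance of an edge for the susceptible--infected--recovered (SIR) model, and more generally how the important edges can be identified. Their criteria are the probability that each vertex is infected and the law of its infection time. On a large commuting network they found that resistance sampling preserves both remarkably well. Sparsifiers built from shortest-path backbones have been tested in \cite{SCR,PCR}, and heuristics for graphs with random edge failures in \cite{PPPB}. The evidence for epidemics in these works is numerical. See also \cite{FJZBM} for recent work on dynamics-preserving sparsification.

The rigorous results that we know concern other objects. Steier \cite{Ste} bounds the change in the adjacency spectral radius under Laplacian sparsification. Influence sketches \cite{CDPW} answer queries from stored simulations, but they are data structures and not networks. Feng, Fu and Guo \cite{FFG} observe that a subgraph which keeps the original edge probabilities may need every edge to preserve two-terminal reliabilities within a constant factor. To our knowledge, it was not known whether every network has a sparsifier with $o(n^2)$ edges for the criteria of \cite{MSM}, even for a single initial case and without recovery.

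In this paper we show that such sparsifiers exist, and we determine their size up to logarithmic factors. In the model without recovery, the right measure of the importance of an edge is its rate times the mean \emph{passage time} between its endpoints. A variant of this quantity handles all recovery rates at once.

The size of our sparsifier is governed by an inequality for first-passage percolation. With exponential weights on the complete graph, $O(n\log n)$ edges lie on shortest paths \cite{HZ,Jan}. Frieze and Pegden \cite{FP} obtained the asymptotic value $\frac12 n\log n$ for a class of dense, almost regular graphs. We prove that the expected number is at most $n\log_2 n$ for every graph and all rates. The proof combines the ball-growing exploration used for random graphs in \cite{Jan,ADL} with Bourgain's idea \cite{Bou} of measuring distances to random sets.

Section~\ref{se:res} defines the model and states the main results. Section~\ref{se:er} compares them with sampling by effective resistance. The main steps of the proofs are in Section~\ref{se:proof}, and the remaining estimates are in the Appendix.

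\section{Models and Results}\label{se:res}

A \emph{network} is a finite simple undirected graph $G=(V,E)$ with a rate $\lambda_e>0$ on each edge. We write $n=|V|\ge2$ and $m=|E|$. A \emph{reweighted subgraph} of $G$ is a network on $V$ whose edges belong to $E$ and whose rates are arbitrary. The network $cG$ is obtained by multiplying all rates by $c$. Logarithms are natural unless a base is shown. An event holds w.h.p.\ if its probability tends to one.

\subsection{The epidemic model.}

Each edge has an exponential weight $w_e$ with rate $\lambda_e$. Each vertex has an infectious period $I_v=aJ_v$, where $a\in(0,\infty]$ is a parameter and the $J_v$ are copies of a random variable $J$. All these variables are independent. We fix the law of $J$ throughout and assume the following.

\begin{condition}\label{cond}
We have $0<J<\infty$ a.s., $\PP(J\ge1)\ge 1/3$, and $\PP(J>x)\le e^{1-x}$ for all $x\ge0$.
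\end{condition}

Every edge $e=uv$ gives two arcs. The arc $(u,v)$ is \emph{open} if $w_e\le I_u$. Let $T(x,y)$ be the least total weight of a directed path of open arcs from $x$ to $y$, or $\infty$ if there is none. For a \emph{seed set} $S\subset V$, put
\[
T(S,v)=\min_{x\in S}T(x,v),\qquad
\Theta(S,j)=\inf\big\{t:\ |\{v:T(S,v)\le t\}|\ge j\big\},
\]
with $\min\emptyset=\inf\emptyset=\infty$. Then $(T(S,v))_{v\in V}$ has the law of the infection times in the SIR epidemic started from $S$. One weight per edge suffices, because an edge can transmit only from the endpoint that is infected first. The variable $\Theta(S,j)$ is the time at which the outbreak reaches size $j$.

Three standard models are included.
\begin{itemize}
\item If $J$ is exponential with mean one, we get the Markovian SIR model with recovery rate $1/a$.
\item If $J=1$, the final infected set is that of bond percolation, or the undirected independent cascade model, with edge probabilities $1-e^{-a\lambda_e}$.
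\item If $a=\infty$, we get the SI model. Here $T(x,y)$ is the first-passage distance $\dist_w(x,y)$.
\end{itemize}

A \emph{monotone statistic} is a variable $Y=\varphi(T)\in[0,\infty]$, where $\varphi$ is a Borel function of the matrix $(T(x,y))_{x,y\in V}$ that is non-decreasing in each entry. Examples are $T(S,v)$, $\Theta(S,j)$, the flooding time $\max_yT(x,y)$ and the weighted diameter $\max_{x,y}T(x,y)$. We write $\PP_{G,a}$ for the law of the model. The matrix $T$ is non-decreasing in the weights and non-increasing in $a$. Hence $\PP_{G,a}(Y\le t)$ is non-decreasing in the rates and in $a$.

\subsection{Epidemic sparsifiers.}

\begin{definition}
Let $\cY$ be a family of monotone statistics. A reweighted subgraph $H$ of $G$ is an \emph{$\eps$-sparsifier for $\cY$} if, for all $Y\in\cY$, all $a\in(0,\infty]$ and all $t\in[0,\infty)$,
\begin{equation}\label{eq:def}
\PP_{H,a}(Y\le t)-\eps\ \le\ \PP_{G,a}(Y\le t)\ \le\ \PP_{(1+\eps)H,a}(Y\le t)+\eps .
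\end{equation}
\end{definition}

Letting $t\to\infty$ gives the same inequalities for the event $\{Y<\infty\}$. So infection probabilities and the law of the final size are covered. Multiplying all rates by a common factor amounts to changing $a$ and the unit of time, so every overall level of transmissibility is covered too.

Our main result is the following. In running times, arithmetic operations, logarithms and draws from Bernoulli, exponential and Poisson laws have unit cost.

\begin{theorem}\label{th:main}
There is a randomized algorithm which, given a network $G$, a number $\eps\in(0,1/2]$ and an integer $N\ge1$, returns in expected time $O((m+n)\log^5n)$ a reweighted subgraph $H$ with
\[
\EE|E(H)|=O\big(\eps^{-2}\,n\log^3 n\,\log(Nn)\big).
\]
For every fixed family $\cY$ of at most $N$ monotone statistics, $H$ is an $\eps$-sparsifier for $\cY$ with probability at least $1-1/n$. The implied constants are absolute.
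\end{theorem}

The algorithm does not need to know $\cY$ or the law of $J$. Let $\cY_k$ consist of all $T(S,v)$ and all $\Theta(S,j)$ with $|S|\le k$.

\begin{corollary}\label{cor:k}
For all $k\ge1$ and $\eps\in(0,1/2]$, every network has an $\eps$-sparsifier for $\cY_k$ with $O(\eps^{-2}kn\log^4n)$ edges.
\end{corollary}

For fixed $\eps$ this is optimal up to the logarithmic factor, by part (i) of the next theorem. Part (ii) shows that, unlike for cuts, one cannot handle all subsets of $V$ with $n(\log n)^{O(1)}$ edges, even if only the size of the outbreak is of interest.

\begin{theorem}\label{th:low}
Let $\eps\le1/10$. The following hold even if \eqref{eq:def} is required only for $a=\infty$.
\begin{itemize}
\item[(i)] For all $1\le k<n$ there is a network on $n$ vertices for which every $\eps$-sparsifier for $\{T(S,v):|S|\le k,\ v\in V\}$ has at least $kn/32$ edges.
\item[(ii)] There is $c>0$ such that, for infinitely many $n$, there is a network on $n$ vertices for which every $\eps$-sparsifier for $\{\Theta(S,j):S\subset V,\ 1\le j\le n\}$ has at least $n^{1+c/\log\log n}$ edges.
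\end{itemize}
\end{theorem}

The reason that few edges suffice is the following inequality.

\begin{theorem}\label{th:foster}
In every network, the expected number of edges that are a shortest path between their endpoints equals
\[
\sum_{e=uv\in E}\lambda_e\,\EE\,\dist_w(u,v),
\]
and this sum is at most $n\log_2n$.
\end{theorem}

On the complete graph the sum equals $\frac n2\sum_{i<n}\frac1i$ \cite{Jan}, so the order is sharp.

Here is the idea behind Theorem~\ref{th:main}. We give each edge a \emph{deadline} $\tau_e$, after which a transmission along $e$ is almost surely useless, because the infection has found another route or the sender has recovered. Theorem~\ref{th:foster} suggests that in one run only $n(\log n)^{O(1)}$ edges fire before their deadlines. We draw $K$ independent runs and keep the edges that fire in time in at least one of them. If we then forget in which run and at what moment each firing occurred, we are left with a sparse network. Restoring this information at random is almost the same as running the epidemic on that network. Probabilities in the sparse network are therefore close to conditional expectations of an average of $K$ independent variables, and so they are concentrated.

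The error in \eqref{eq:def} is additive, so we make no claim about events of probability much smaller than $\eps$. We have not optimized the logarithmic factors, and we do not know the correct order in Theorem~\ref{th:low}(ii).

\section{Sampling by effective resistance}\label{se:er}

Regard the rates of a connected network as conductances. Let $R_e$ be the effective resistance between the endpoints of $e$, and let $\cE_G(f)=\sum_{e=uv}\lambda_e(f(u)-f(v))^2$. Foster's theorem states that $\sum_e\lambda_eR_e=n-1$. \emph{Resistance sampling with $s$ draws} picks $s$ edges independently with probabilities $p_e=\lambda_eR_e/(n-1)$, and adds $\lambda_e/(sp_e)$ to the new rate of $e$ each time $e$ is picked. This is the method used in \cite{MSM}. We recall its guarantee.

\begin{theorem}[\cite{SS}]
There is a constant $C$ such that, for large $n$ and $n^{-1/2}<\eps\le1$, resistance sampling with $s\ge C\eps^{-2}n\log n$ draws gives a network $H$ which, with probability at least $1/2$, satisfies $(1-\eps)\cE_G\le\cE_H\le(1+\eps)\cE_G$.
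\end{theorem}

Lyons, Pemantle and Peres \cite{LPP} proved that $\EE\,\dist_w(u,v)\ge R_{uv}$. Thus Theorem~\ref{th:foster} is an analogue of Foster's theorem for a larger measure of importance, and the total grows only by a logarithmic factor. For individual edges, however, the two measures can be far apart. Current flows easily through many weak two-step routes in parallel, whereas an epidemic is unlikely to complete any of them. The next result, proved in Section~\ref{app:er}, shows that this matters.

\begin{theorem}\label{th:er}
There is a sequence of connected networks $G$ with $n\to\infty$ and $m=\Theta(n^{4/3})$, each with a marked vertex, with the following properties. The Markovian SIR epidemic with recovery rate one started from the marked vertex infects at least $n/3$ vertices with probability at least $2/3$. The same epidemic infects $o(n)$ vertices w.h.p.\ on $\frac32H$, in each of these two cases:
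\begin{itemize}
\item[(i)] $H$ is a certain subgraph of $G$ satisfying $\cE_H\le\cE_G\le(1+O(n^{-1/3}))\cE_H$;
\item[(ii)] $H$ is obtained by resistance sampling with $s=o(m)$ draws.
\end{itemize}
In case (ii) the probability is over both the sampling and the epidemic.
\end{theorem}

So the good performance reported in \cite{MSM} does not follow from spectral approximation, and it does not extend to all networks. On the networks of Theorem~\ref{th:er}, Corollary~\ref{cor:k} gives a sparsifier for single seeds with $O(n\log^4n)$ edges.

\section{Proofs of the main results}\label{se:proof}

We first study the exploration process and prove Theorem~\ref{th:foster}. We then introduce deadlines, and couple the sampled network with independent epidemics on $G$. The upper and lower bounds are proved in Sections~\ref{ss:up} and~\ref{ss:low}.

\subsection{The exploration process.}

\begin{lemma}\label{lem:explore}
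Let $G$ be connected, let $A\subset V$ be non-empty, and put $f(v)=\dist_w(A,v)$. Then
\[
\sum_{e=uv}\lambda_e\,\EE|f(u)-f(v)|=n-|A|.
\]
\end{lemma}

\begin{proof}
Let $B(t)=\{v:f(v)\le t\}$, and let $\lambda(\partial B)$ be the total rate of the edges with exactly one endpoint in $B$. By the memoryless property, $B(t)$ is a Markov chain which waits in state $B\ne V$ for an exponential time with rate $\lambda(\partial B)$, and then gains one vertex (see \cite{Jan,ADL}). The edge $uv$ belongs to $\partial B(t)$ during an interval of length $|f(u)-f(v)|$. Hence
\[
\sum_{e=uv}\lambda_e|f(u)-f(v)|=\int_0^\infty\lambda(\partial B(t))\,dt .
\]
The chain has $n-|A|$ holding intervals before reaching $V$. Each contributes an exponential variable with mean one to the integral.
\end{proof}

To pass from distances to sets to distances between vertices, give the vertices independent exponential \emph{marks} $\xi_x$ with mean one, independent of $w$. For $r\ge0$ and $e=uv$, define
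\begin{equation}\label{eq:Z}
\sigma_u(r)=\min\{\xi_x:\dist_w(u,x)\le r\},\qquad
Z_e=\int_0^\infty\big|\log\sigma_u(r)-\log\sigma_v(r)\big|\,dr .
\end{equation}
The following proposition is proved in Section~\ref{app:Z}.

\begin{proposition}\label{prop:Z}
In every network, connected or not:
\begin{itemize}
\item[(i)] $\sum_e\lambda_e\EE Z_e\le n\log n$;
\item[(ii)] for $e=uv$, we have $\EE[Z_e\mid w]\ge(\log2)\,\dist_w(u,v)$ and $\PP(Z_e\ge\dist_w(u,v)/8\mid w)\ge1/2$;
\item[(iii)] one sample of $(Z_e)_{e\in E}$ can be computed in expected time $O((m+n)\log^2n)$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:foster}]
Let $D\in(0,\infty]$ be the distance between the endpoints of $e=uv$ in $G-e$. It is independent of $w_e$, so
\[
\PP(w_e\le D)=\EE[1-e^{-\lambda_eD}]=\lambda_e\EE\min(w_e,D)=\lambda_e\EE\,\dist_w(u,v).
\]
Summing over $e$ gives the identity. The bound follows from Proposition~\ref{prop:Z}(i) and (ii).
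\end{proof}

\subsection{Deadlines.}

We now allow weights in $[0,\infty]$, an edge of infinite weight being absent. We write $T^w$ when the weights need to be shown. For a vector $\tau=(\tau_e)_{e\in E}$ of positive reals, the \emph{truncated weights} $w^\tau$ are given by $w^\tau_e=w_e$ if $w_e\le\tau_e$, and $w^\tau_e=\infty$ otherwise. Let $\cD$ be the set of pairs $(w,I)$ such that
\begin{equation}\label{eq:D}
T^w(u,v)\le\tau_{uv}\quad\text{for every arc $(u,v)$ of $G$ with $I_u>\tau_{uv}$.}
\end{equation}

\begin{lemma}\label{lem:trunc}
Fix $I$, and suppose that $(w,I)\in\cD$.
\begin{itemize}
\item[(i)] We have $T^{w^\tau}=T^w$. In particular $(w^\tau,I)\in\cD$.
\item[(ii)] If $w'$ is a weight vector with $w\le(w')^\tau$, then $T^w\le T^{w'}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If an arc $(u,v)$ is open and $w_{uv}>\tau_{uv}$, then $I_u>\tau_{uv}$, and so $T^w(u,v)<w_{uv}$. Such an arc lies on no shortest open path. Deleting all these arcs therefore does not change $T^w$.

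(ii) Let $(u,v)$ be open for $w'$. If $w'_{uv}\le\tau_{uv}$, then $w_{uv}\le w'_{uv}$, so the arc is open for $w$. If $w'_{uv}>\tau_{uv}$, then $I_u>\tau_{uv}$ and \eqref{eq:D} applies. In both cases $T^w(u,v)\le w'_{uv}$. The claim follows from the triangle inequality for $T^w$.
\end{proof}

Put $\delta=n^{-10}$. We call $\tau$ \emph{safe} if its entries are positive and finite and $\PP_{G,a}((w,I)\notin\cD)\le\delta$ for every $a\in(0,\infty]$. The next proposition, proved in Section~\ref{app:dead}, provides safe deadlines of small total cost.

\begin{proposition}\label{prop:dead}
In expected time $O((m+n)\log^5n)$ one can compute a random vector $\tau\in[0,\infty)^E$ which is safe with probability at least $1-\delta$ and satisfies
\[
\EE\sum_e\lambda_e\tau_e=O(n\log^3n).
\]
\end{proposition}

\subsection{Coupling with independent epidemics.}

Given $\tau$ and an integer $K\ge2$, take independent variables $X_e$ and define new rates by
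\begin{equation}\label{eq:H}
X_e\sim{\rm Poisson}(K\lambda_e\tau_e),\qquad \lambda'_e=\frac{X_e}{K\tau_e}.
\end{equation}
Let $H$ consist of the edges with $X_e\ge1$, with rates $\lambda'_e$. Put $\kappa=K/(K-1)$.

\begin{proposition}\label{prop:coupl}
Fix a safe vector $\tau$, a value $a\in(0,\infty]$, a number $\eta\in(0,1)$ and a family $\cY$ of at most $N$ monotone statistics. With probability at least $1-(\delta+2Ne^{-2K\eta^2})/\eta$, we have for all $Y\in\cY$ and all $t\in[0,\infty)$
\[
\PP_{H,a}(Y\le t)-3\eta-\delta\ \le\ \PP_{G,a}(Y\le t)\ \le\ \PP_{\kappa H,a}(Y\le t)+2\eta+\delta .
\]
\end{proposition}

\begin{proof}
Realize $X_e$ as the number of points of a Poisson process with intensity $\lambda_e$ on $[0,K\tau_e)$, independently for each $e$. Cut this interval into $K$ blocks of length $\tau_e$. Let $w^{(i)}_e$ be the distance from the start of block $i$ to its first point, or $\infty$ if the block is empty. Let $I^{(1)},\dots,I^{(K)}$ be independent copies of $I$, independent of the Poisson processes.

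The pairs $(w^{(i)},I^{(i)})$ are independent, and each has the law of $(w^\tau,I)$ under $\PP_{G,a}$. Given $X=(X_e)_e$, the points are independent and uniform. So all $K$ pairs have the same conditional law, which we call $\QQ_X$.

\smallskip\noindent\emph{Step 1: $\QQ_X$ is close to $G$.}
Fix $Y\in\cY$, and let $Y^{(i)}$ be its value on the $i$-th pair. Put
\[
F(t)=\PP(Y^{(1)}\le t),\qquad F_K(t)=\frac1K\sum_{i=1}^K\ind\{Y^{(i)}\le t\},\qquad \Delta=\sup_t|F_K(t)-F(t)|.
\]
Since $\tau$ is safe, Lemma~\ref{lem:trunc}(i) gives $|F(t)-\PP_{G,a}(Y\le t)|\le\delta$. Since $\QQ_X(Y\le t)=\EE[F_K(t)\mid X]$ and $\Delta\le1$,
\[
\sup_t|\QQ_X(Y\le t)-F(t)|\le\EE[\Delta\mid X]\le\eta+\PP(\Delta>\eta\mid X).
\]
The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas} states that $\PP(\Delta>\eta)\le2e^{-2K\eta^2}$. By Markov's inequality, $\PP(\Delta>\eta\mid X)\le\eta$ except with probability $2e^{-2K\eta^2}/\eta$. Also $\EE\,\QQ_X(\cD^c)\le\delta$ by Lemma~\ref{lem:trunc}(i), so $\QQ_X(\cD^c)\le\eta$ except with probability $\delta/\eta$. With the probability stated in the proposition, we therefore have
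\begin{equation}\label{eq:step1}
\QQ_X(\cD^c)\le\eta,\qquad
|\QQ_X(Y\le t)-\PP_{G,a}(Y\le t)|\le2\eta+\delta\quad\text{for all $Y\in\cY$ and all $t$.}
\end{equation}

\smallskip\noindent\emph{Step 2: $\QQ_X$ is close to $H$.}
Fix $X$. Under $\QQ_X$, the weights $\tilde w_e$ are independent of each other and of $I$. They take values in $[0,\tau_e]\cup\{\infty\}$, and
\[
\QQ_X(\tilde w_e>x)=\Big(1-\frac{x}{K\tau_e}\Big)^{X_e},\qquad0\le x\le\tau_e .
\]
For $0\le y\le1/K$ we have $e^{-\kappa y}\le1-y\le e^{-y}$. So the last probability lies between $e^{-\kappa\lambda'_ex}$ and $e^{-\lambda'_ex}$. We can thus couple $\tilde w$ with weights $w'$ for $H$ and weights $w''$ for $\kappa H$ so that
\[
w''\le\tilde w\le(w')^\tau ,
\]
using the same independent periods $I$ for all three. Then $T^{w''}\le T^{\tilde w}$ always. By Lemma~\ref{lem:trunc}(ii), $T^{\tilde w}\le T^{w'}$ whenever $(\tilde w,I)\in\cD$. As $Y$ is monotone,
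\[
\PP_{H,a}(Y\le t)-\QQ_X(\cD^c)\le\QQ_X(Y\le t)\le\PP_{\kappa H,a}(Y\le t).
\]
Together with \eqref{eq:step1}, this proves the proposition.
\end{proof}

\subsection{Proof of the upper bound.}\label{ss:up}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $m=0$ or $\eps\le1/n$, then $m\le\eps^{-2}$ and we return $G$. So assume $m\ge1$ and $\eps>1/n$, which forces $n\ge3$. Put
\[
\eta=\eps/5,\qquad K=\big\lceil\eta^{-2}\log(Nn^6)\big\rceil .
\]
Then $\delta\le\eta$ and $\kappa\le1+\eps$. Compute $\tau$ by Proposition~\ref{prop:dead}, and return the network $H$ of \eqref{eq:H}, omitting any edge with $\tau_e=0$. The running time is as claimed, and
\[
\EE|E(H)|\le K\,\EE\sum_e\lambda_e\tau_e=O\big(\eps^{-2}n\log^3n\log(Nn)\big).
\]

It remains to treat all values of $a$ together. The expected number of open arcs of $G$ is
\[
g(a)=2\sum_e\big(1-\EE e^{-\lambda_eaJ}\big).
\]
This increases continuously from $g(0)=0$ to $g(\infty)=2m$. Choose $0=a_0<a_1<\dots<a_M=\infty$ with $g(a_i)-g(a_{i-1})\le\eta$ and $M=\lceil2m/\eta\rceil\le n^2/\eta$. For fixed $w$ and $(J_v)$, the set of open arcs grows with $a$. It is the same at $a_{i-1}$ and at $a_i$ with probability at least $1-\eta$. Hence, for every $Y$ and $t$,
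\begin{equation}\label{eq:grid}
\PP_{G,a_i}(Y\le t)\le\PP_{G,a_{i-1}}(Y\le t)+\eta .
\end{equation}

Suppose that $\tau$ is safe, and apply Proposition~\ref{prop:coupl} at $a_1,\dots,a_M$. Its conclusion is trivial at $a_0=0$, where no arc is open. The total probability of failure, including that of $\tau$ not being safe, is at most
\[
\delta+\frac{n^2}{\eta^2}\big(\delta+2Ne^{-2K\eta^2}\big)\le n^{-10}+25n^4\cdot2n^{-10}\le\frac1n .
\]
Assume that there is no failure, and let $a\in[a_{i-1},a_i]$. By monotonicity and \eqref{eq:grid},
\begin{align*}
\PP_{H,a}(Y\le t)&\le\PP_{H,a_i}(Y\le t)\le\PP_{G,a_i}(Y\le t)+3\eta+\delta\le\PP_{G,a}(Y\le t)+4\eta+\delta,\\
\PP_{G,a}(Y\le t)&\le\PP_{G,a_{i-1}}(Y\le t)+\eta\le\PP_{\kappa H,a_{i-1}}(Y\le t)+3\eta+\delta\le\PP_{(1+\eps)H,a}(Y\le t)+3\eta+\delta .
\end{align*}
Since $4\eta+\delta\le\eps$, this is \eqref{eq:def}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:k}]
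The case $n=2$ is trivial. There are at most $n^k$ non-empty seed sets of size at most $k$, and the empty set needs no attention. Apply Theorem~\ref{th:main} with $N=2n^{k+1}$. The output is an $\eps$-sparsifier with probability at least $2/3$. It has at most twice its expected number of edges with probability at least $1/2$. So both happen with positive probability.
\end{proof}

\subsection{Proof of the lower bound.}\label{ss:low}

Throughout this subsection $a=\infty$, and we drop it from the notation. Multiplying the rates by $1+\eps$ divides all passage times by $1+\eps$. So if $Y$ is one of the statistics in Theorem~\ref{th:low}, then \eqref{eq:def} implies
\begin{equation}\label{eq:two}
\PP_G(Y\le t)\le\PP_H(Y\le1.1\,t)+0.1,\qquad\PP_H(Y\le t)\le\PP_G(Y\le t)+0.1 .
\end{equation}
We also use a path count. In a clique on $k+1$ vertices with rates $1/k$, two distinct vertices $x,v$ are joined by at most $k^{i-1}$ paths with $i$ edges. Each has weight at most $t$ with probability at most $(t/k)^i/i!$. Hence
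\begin{equation}\label{eq:clique}
\PP(\dist_w(x,v)\le t)\le e^t/k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:low}(i)]
Let $G$ consist of $\lfloor n/(k+1)\rfloor$ disjoint cliques on $k+1$ vertices with rates $1/k$, the other vertices being isolated. Let $v$ belong to a clique $C$, and let $A\subset C\setminus\{v\}$ be its set of neighbors in a sparsifier $H$. In $H$, the times $T(A,v)$ and $T(C\setminus\{v\},v)$ are equal. By \eqref{eq:two} and \eqref{eq:clique},
\begin{align*}
1-e^{-1}=\PP_G(T(C\setminus\{v\},v)\le1)&\le\PP_H(T(A,v)\le1.1)+0.1\\
&\le\PP_G(T(A,v)\le1.1)+0.2\le e^{1.1}|A|/k+0.2 .
\end{align*}
Thus $|A|\ge k/8$. At least $n/2$ vertices lie in cliques, so $H$ has at least $kn/32$ edges.
\end{proof}

For part (ii) we use Ruzsa--Szemer\'edi graphs, as Goel, Kapralov and Khanna \cite{GKK} did for sparsifiers of matchings. A matching is \emph{induced} if no other edge of the graph joins two of its vertices.

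\begin{theorem}[\cite{Fis}; see also {\cite[Section 1]{FHS}}]\label{th:RS}
There is $c_0>0$ such that, for infinitely many $\nu$, some graph on $\nu$ vertices is an edge-disjoint union of at least $\nu^{c_0/\log\log\nu}$ induced matchings, each of size at least $(1/6-o(1))\nu$.
\end{theorem}

Take the bipartite double cover of this graph and delete surplus edges. We obtain a bipartite graph $\Gamma$ with $\nu$ left and $\nu$ right vertices, whose edges are partitioned into $b\ge\nu^{c_0/\log\log\nu}$ induced matchings of size exactly $r=\lceil\nu/4\rceil$. Its degrees are at most $b$. Also $b\le4\nu$, since $br\le\nu^2$.

\begin{proof}[Proof of Theorem~\ref{th:low}(ii)]
Put $\ell=\lceil\log^2\nu\rceil$ and $\mu=b\ell^2$. We build $G$ as follows.
\begin{itemize}
\item Each left vertex $x$ becomes a clique $C_x$ on $100b+1$ vertices, with rates $1/(100b)$.
\item Each right vertex $y$ becomes a vertex $o_y$ with $\mu$ pendant leaves. The pendant edges have rate $\nu$.
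\item For each edge $xy$ of $\Gamma$ we choose a \emph{gate} $z_{xy}\in C_x$, all gates being distinct. We join it to $o_y$ by a new path of $\ell$ edges of rate $\ell$, called a \emph{link}.
\end{itemize}
The number of vertices that are not leaves is $O(\nu b\ell)=o(r\mu)$, so $n\sim\nu\mu$. There are at most $\nu^2$ links, and each has weight outside $[0.9,1.1]$ with probability $e^{-\Omega(\ell)}$. So w.h.p.\ all links have weight in $[0.9,1.1]$ and all pendant edges have weight at most $0.1$. When considering $G$ we work on this event.

Suppose that a sparsifier $H$ has at most $b^2r/2$ edges. Then one of the $b$ matchings, say $\{x_iy_i:1\le i\le r\}$, has gates $z_i=z_{x_iy_i}$ whose degrees in $H$ sum to at most $br$. Define
\[
S^+=\bigcup_{i=1}^r\big(C_{x_i}\setminus\{z_i\}\big),\qquad
S^-=\{v\in S^+:\text{$v$ is a gate, or is adjacent in $H$ to some $z_i$}\}.
\]
Then $|S^-|\le2br$ and $|S^+|=o(r\mu)$. A vertex of $S^+\setminus S^-$ has all its $H$-neighbors in $S^+$. So, in $H$, we have $T(S^+,v)=T(S^-,v)$ for every $v\notin S^+$. Consequently, for $j>|S^+|$,
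\begin{equation}\label{eq:same}
\PP_H(\Theta(S^+,j)\le t)\le\PP_H\big(\Theta(S^-,j-|S^+|)\le t\big).
\end{equation}
We now show that the two seed sets behave differently in $G$. Let $P$ be the set of right vertices outside $\{y_1,\dots,y_r\}$ that are adjacent in $\Gamma$ to some $x_i$. Put $j=\lceil(|P|+r/2)\mu\rceil$.

Start from $S^+$. Every $y\in P$ has a gate in $S^+$, so its leaves are infected by time $1.2$. Each $z_i$ is infected directly from $S^+$ by time $0.8$ with probability $1-e^{-0.8}>0.55$, independently over $i$. When this happens, the leaves of $o_{y_i}$ are infected by time $2$. Hence
\[
\PP_G(\Theta(S^+,j)\le2)=1-o(1).
\]

Start instead from $S^-$. A path from $S^-$ to a vertex $o_y$ crosses an odd number of links. If its weight is at most $2.2$, it crosses exactly one. It therefore runs inside some $C_{x_i}$, reaches the gate $z_{x_iy}$ by time $1.3$, and then follows the link. As the matching is induced, either $y\in P$ or $y=y_i$. By \eqref{eq:clique}, the expected number of $i$ such that $z_i$ is reached from $S^-$ inside $C_{x_i}$ by time $1.3$ is at most
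\[
|S^-|\,e^{1.3}/(100b)\le0.08\,r .
\]
By Markov's inequality this number is at most $0.4r$ with probability at least $0.8$. In that case at most $(|P|+0.4r)\mu+o(r\mu)<j-|S^+|$ vertices are infected at time $2.2$. Hence
\[
\PP_G\big(\Theta(S^-,j-|S^+|)\le2.2\big)\le0.2+o(1).
\]

By \eqref{eq:two} and \eqref{eq:same}, these two estimates give $1-o(1)\le0.4+o(1)$, a contradiction. So for large $\nu$ the network $H$ has more than $b^2r/2\ge nb/(9\ell^2)$ edges. Since $\nu\le n\le\nu^3$ and $b\ge\nu^{c_0/\log\log\nu}$, this is at least $n^{1+c/\log\log n}$ for a constant $c>0$.
\end{proof}

\appendix
\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:Z}.}\label{app:Z}

Components can be treated separately, so we assume that $G$ is connected.

\smallskip\noindent(i) For $s>0$, let $A_s=\{x:\xi_x\le s\}$ and $f_s(v)=\dist_w(A_s,v)$. Then $\sigma_u(r)\le s$ if and only if $f_s(u)\le r$. By Fubini's theorem,
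\begin{align*}
Z_e&=\int_0^\infty\!\!\int_0^\infty\big|\ind\{\sigma_u(r)\le s\}-\ind\{\sigma_v(r)\le s\}\big|\,\frac{ds}{s}\,dr\\
&=\int_{\{s:\,A_s\ne\emptyset\}}|f_s(u)-f_s(v)|\,\frac{ds}{s}.
\end{align*}
We apply Lemma~\ref{lem:explore} conditionally on the marks, and then Frullani's integral:
\[
\sum_e\lambda_e\EE Z_e=\int_0^\infty\EE\big[(n-|A_s|)\ind\{A_s\ne\emptyset\}\big]\frac{ds}{s}
=n\int_0^\infty\frac{e^{-s}-e^{-ns}}{s}\,ds=n\log n .
\]

\smallskip\noindent(ii) Fix $w$, and let $D=\dist_w(u,v)$. For $r<D/2$, the balls of radius $r$ around $u$ and $v$ are disjoint. So $\sigma_u(r)$ and $\sigma_v(r)$ are independent exponential variables. Thus $\log\sigma_u(r)-\log\sigma_v(r)$ has the law of $\Lambda+c_r$, where $c_r$ is a constant and $\PP(\Lambda\le x)=1/(1+e^{-x})$.

The variable $\Lambda$ is symmetric, so $\EE|\Lambda+c_r|\ge\EE|\Lambda|=2\log2$. Integrating over $r<D/2$ gives $\EE[Z_e\mid w]\ge D\log2$.

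The density of $\Lambda$ is at most $1/4$, so $\PP(|\Lambda+c_r|\le1/2)\le1/4$. Therefore the set of $r<D/2$ at which the integrand in \eqref{eq:Z} is at most $1/2$ has expected measure at most $D/8$. With probability at least $1/2$ its measure is at most $D/4$, and then $Z_e\ge D/8$.

\smallskip\noindent(iii) The step functions $\sigma_v$ are Cohen's least-element lists \cite{Coh}. We recall how they are computed. Take the vertices as sources in increasing order of their marks. From each source run Dijkstra's algorithm, expanding a vertex only if the current source is strictly closer to it than all earlier sources. This is correct because such a source is also the closest one to every vertex on a shortest path to that vertex. Each expansion of $v$ gives one step of $\sigma_v$.

The $i$-th source expands a given vertex with probability at most $1/i$. So each $\sigma_v$ has $O(\log n)$ steps in expectation, and all the searches together take expected time $O((m+n)\log^2n)$. Each $Z_e$ is then obtained by merging two lists. \qed

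\subsection{Proof of Proposition~\ref{prop:dead}.}\label{app:dead}

An alternative route is of no use if it passes through a vertex that recovers too soon. We therefore look for routes inside sparse random vertex sets, a device used for fault-tolerant spanners in \cite{DK}. Put
\[
L=\lceil12\log_2n\rceil,\qquad q=\frac1{3L}.
\]
For $e=uv$ and $W\subset V$, let $d_e(W)$ be the least weight of a path from $u$ to $v$ that avoids $e$ and has all its interior vertices in $W$. It is $\infty$ if there is no such path. Let $W$ contain each vertex independently with probability $q$, independently of $w$. Let $\theta_e\in(0,\infty]$ be a median of $d_e(W)$, so that
\[
\PP(d_e(W)\le\theta_e)\ge\tfrac12,\qquad\PP(d_e(W)\ge\theta_e)\ge\tfrac12 .
\]
Finally put $\rho_e=\min(1/\lambda_e,\theta_e)$.

\begin{lemma}\label{lem:safe}
If $L\rho_e\le\tau_e<\infty$ for all $e$, then $\tau$ is safe.
\end{lemma}

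\begin{proof}
Fix $a$ and an arc $(u,v)$, and let $e=uv$. Call the arc \emph{bad} if $I_u>\tau_e$ and $T(u,v)>\tau_e$. Since $n^22^{-L}\le\delta$, it suffices to show that this has probability at most $2^{-L}$.

\smallskip\noindent\emph{Case 1: $\rho_e=1/\lambda_e$.} If the arc is bad, then $w_e>\tau_e\ge L/\lambda_e$. This has probability at most $e^{-L}$.

\smallskip\noindent\emph{Case 2: $\rho_e=\theta_e$ and $a\le\rho_e$.} If the arc is bad, then $J_u>\tau_e/a\ge L$. By Condition~\ref{cond}, this has probability at most $e^{1-L}\le2^{-L}$.

\smallskip\noindent\emph{Case 3: $\rho_e=\theta_e$ and $a>\rho_e$.} We have $\PP(J\ge1)\ge Lq$. Using extra randomness, we can therefore choose disjoint subsets $W_1,\dots,W_L$ of $\{z:J_z\ge1\}$, independent of $w$, such that the vertices choose their sets independently and $\PP(z\in W_i)=q$ for all $z$ and $i$.

Suppose that $I_u>\tau_e$ and that $d_e(W_i)\le\rho_e$ for some $i$. All edges of the corresponding path have weight at most $\rho_e$. Its first vertex $u$ and all its interior vertices have infectious periods larger than $\rho_e$. So the path is open and $T(u,v)\le\rho_e\le\tau_e$. Hence the arc can be bad only if $d_e(W_i)>\rho_e$ for all $i$.

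Given the sets $W_i$, the variables $d_e(W_i)$ depend on disjoint sets of edges. So the probability of the last event is $\EE\prod_i\psi(W_i)$, where $\psi(U)=\PP(d_e(U)>\rho_e)$ is a non-increasing function of the set $U$. The indicators $\ind\{z\in W_i\}$ come from independent multinomial trials, so they are negatively associated \cite{JP}. For such variables, the expectation of a product of non-negative non-increasing functions of disjoint subfamilies is at most the product of the expectations. Thus
\[
\EE\prod_{i=1}^L\psi(W_i)\le\prod_{i=1}^L\EE\psi(W_i)\le2^{-L}.\qedhere
\]
\end{proof}

We now compute the deadlines. Perform $200L/q^2=1800L^3$ independent trials. In each trial draw a set $W$ as above, and sample the variables $Z_e$ of \eqref{eq:Z} for the induced network $G[W]$, with fresh weights and marks. Put $Z_e=0$ for edges outside $G[W]$. Let $\tau_e$ be the sum of the values of $Z_e$ over all trials.

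By Proposition~\ref{prop:Z}(iii), the expected running time is $O((m+n)\log^5n)$. By Proposition~\ref{prop:Z}(i) applied to $G[W]$,
\[
\EE\sum_e\lambda_e\tau_e\le\frac{200L}{q^2}\,\EE|W|\,\log n=600L^2\,n\log n .
\]

Consider an edge $e=uv$ in one trial. If $u,v\in W$, their distance in $G[W]$ is $\min(w_e,d_e(W))$. The events $\{u,v\in W\}$, $\{w_e\ge\rho_e\}$ and $\{d_e(W)\ge\rho_e\}$ are independent. Their probabilities are at least $q^2$, $\exp(-1)$ and $1/2$. By Proposition~\ref{prop:Z}(ii),
\[
\PP(Z_e\ge\rho_e/8)\ge\tfrac14\exp(-1)\,q^2\ge q^2/11 .
\]
The number of trials with $Z_e\ge\rho_e/8$ is thus binomial with mean at least $16L$. By Chernoff's inequality it is at least $8L$, except with probability $\exp(-2L)$. A union bound shows that $\tau_e\ge L\rho_e$ for all $e$ with probability at least $1-n^2\exp(-2L)\ge1-\delta$. Lemma~\ref{lem:safe} completes the proof. \qed

\subsection{Proof of Theorem~\ref{th:er}.}\label{app:er}

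The network has $h$ \emph{hubs}, $h^3$ \emph{relays}, and $h^2$ pendant leaves at each hub. Its edges are as follows.
\begin{itemize}
\item Any two hubs are joined by an edge of rate $4/h$. We call these edges \emph{direct}.
\item Every relay is joined to every hub by an edge of rate $1/(2h^2)$.
\item Every leaf is joined to its hub by an edge of rate $h^3$.
\end{itemize}
Thus $n=2h^3+h$ and $m\sim h^4$. The marked vertex is a hub, $J$ is exponential with mean one, and $a=1$.

\smallskip\noindent\emph{The epidemic on $G$.}
The direct edges alone carry the homogeneous SIR epidemic on $h$ individuals with reproduction number $4$. By the threshold theorem \cite[Chapter 4]{AB}, with probability tending to $3/4$ it infects a fraction $\zeta+o(1)$ of the hubs. Here $\zeta>0.9$ is the positive root of $1-\zeta=e^{-4\zeta}$. The expected number of arcs from hubs to leaves that are not open is $h^3/(1+h^3)<1$. So for large $h$, at least $n/3$ vertices are infected with probability at least $2/3$.

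\smallskip\noindent\emph{Case (i).}
Let $H$ be $G$ without its direct edges. For a function $f$ on $V$, let $\bar f$ be its average over the hubs, and let $v(f)=\sum_x(f(x)-\bar f)^2$, the sum being over hubs. The direct edges contribute $4v(f)$ to $\cE_G(f)$. Each relay contributes at least $v(f)/(2h^2)$, so the relays together contribute at least $hv(f)/2$. Hence
\[
\cE_H\le\cE_G\le(1+8/h)\,\cE_H .
\]

The arcs of a self-avoiding path are open independently, each with probability at most its rate. From the marked hub there are at most $h^{4i}$ self-avoiding paths that end at a hub and pass through $i$ relays, using no direct edge. So the expected number of infected hubs in $\frac32H$ is at most
\begin{equation}\label{eq:paths}
\sum_{i\ge0}h^{4i}\Big(\frac{3}{4h^2}\Big)^{2i}=\sum_{i\ge0}\Big(\frac9{16}\Big)^i=\frac{16}7 .
\end{equation}
Extending the paths by one edge shows that the expected number of infected relays is $O(h)$. Each infected hub has $h^2$ leaves. So the expected final size is $O(h^2)=o(n)$, and Markov's inequality applies.

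\smallskip\noindent\emph{Case (ii).}
Two hubs are joined by $h^3$ parallel routes, each of resistance $4h^2$. So a direct edge has $R_e\le4/h$ and $p_e\le16/(h^2(n-1))$. Let $X_e$ be the number of times that $e$ is drawn. For any set $F$ of distinct edges, the multinomial law gives
\begin{equation}\label{eq:multi}
\EE\prod_{e\in F}X_e\le\prod_{e\in F}sp_e .
\end{equation}
In particular, the expected product of the new rates along a self-avoiding path is at most the product of the old ones.

Let $H_0$ be the sampled network $H$ without its direct edges. By \eqref{eq:multi}, the computation of case (i) applies to $\frac32H_0$, and its expected final size is $O(h^2)$. The epidemics on $\frac32H$ and $\frac32H_0$ agree unless the latter reaches a hub that is incident with a sampled direct edge. Apply \eqref{eq:multi} to a path counted in \eqref{eq:paths} together with one direct edge at its last hub. This bounds the probability of disagreement by
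\[
\frac{16}7\cdot h\cdot\frac{16\,s}{h^2(n-1)}=O\Big(\frac{s}{h^4}\Big)=o(1).
\]
Hence the epidemic on $\frac32H$ infects $o(n)$ vertices w.h.p. \qed

\end{document}
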